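\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal Auctions under Correlation Concern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A seller may know the distribution of each bidder's value but not how the values are correlated. I solve for the dominant-strategy auction that maximizes her worst-case expected utility. For any number of bidders, any marginals and any attitude to risk, an ascending clock auction is optimal among deterministic mechanisms, and its guarantee has an exact formula. The solution reduces to sequential posted prices when densities decrease, and to a second-price auction when the bidders share an increasing density. For two regular, possibly asymmetric, bidders, I also find the best of all randomized mechanisms and a worst-case correlation structure.
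\end{abstract}
\maketitle

\section{Introduction}

The revenue from an auction depends on the joint distribution of the bidders' values, which is much harder to learn than the distribution of any one value. A firm may have long records on each of its customers without ever having seen them compete. A government may know what domestic and foreign firms tend to pay for a license, but not whether they are eager at the same times. An auction tuned to independent values can then do badly.

\citet{Ellis2021} axiomatizes a decision maker who recognizes this problem. She knows the marginals and ranks alternatives by their lowest expected utility over a set of correlation structures. He observes that this describes the principal in \citet{Carroll2017}, who sells several goods to one buyer and does best by selling them separately. The corresponding question for auctions is how to sell one good to several buyers. Existing answers are approximate, are asymptotic, restrict who may win, or require two identical bidders with a large atom at the highest value.

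I give two exact answers. The first concerns deterministic mechanisms and places no restriction on the number of bidders or the shape of their marginals. The seller can do no better than an ascending auction with a separate price clock for each bidder. To design it, she divides the successive dollars of revenue among the bidders. If bidder $i$ is assigned the share $\alpha_i(s)$ of dollar $s$, then she is guaranteed
\[
\sum_{i=1}^n\int_0^\infty \alpha_i(s)\,\Pr\left(v_i\ge s+\int_s^\infty\alpha_i\right)ds .
\]
The maximum of this expression is the best guarantee of any deterministic mechanism. It involves neither joint distributions nor incentive constraints.

The formula shows when the seller should hold an auction at all. If every bidder's density is decreasing, she can simply approach the bidders one at a time with falling take-it-or-leave-it prices. If they share an increasing density, she should run a second-price auction with a reserve.

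A seller concerned about correlation may also randomize as a hedge. The second answer allows every randomized mechanism, for two bidders whose marginals satisfy a regularity condition. The marginals may differ. Below a cap, the optimal auction ranks bidders by virtual value \emph{times density}, and the seller enters a uniformly distributed bid on the loser's behalf. With identical bidders this is a second-price auction with a uniform reserve. The condition holds for any pair of uniform distributions, and for a common exponential or lognormal one. I do not solve the randomized problem with irregular marginals or with three or more bidders.

After a review of related work, Section \ref{sec:prim} sets out the model. Section \ref{sec:found} gives an example and develops the tools. Section \ref{sec:main} states the main results, and Section \ref{sec:app} works out special cases. Proofs are in the appendix.

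\subsection*{Related Literature}
The seller's preference has the maxmin form of \citet{GS1989}. \citet{Ellis2021}, building on \citet{EP2017}, gives it a foundation when only correlation is uncertain, and \citet{EH2019} provide experimental evidence of such uncertainty.

\citet{Bei2019} study the auction problem considered here. They show that sequential posted prices come within a factor $4.78$ of the optimum over all mechanisms, and they observe that the optimum usually has no simple form. For identical bidders, \citet{HeLi2022} show that the second-price auction is asymptotically optimal and find its best reserve. They also show, under a condition on the marginal, that a random reserve is optimal among \emph{standard} mechanisms, those in which only a highest bidder can win.

\citet{Zhang2022} is closest to Theorem \ref{thm:random}. He shows that a uniform reserve is optimal among all mechanisms for two identical bidders if $x^2f(x)$ increases and the highest value $\bar v$ carries an atom of size at least $\bar v^{-2}\int_0^{\bar v}x^2f$. Without the atom, he too obtains optimality only among standard mechanisms. The uniform reserve, the additivity of its revenue, and the use of worst cases with zero virtual values come from these two papers. Theorem \ref{thm:random} treats atomless marginals and allows asymmetry and unbounded values. This requires a new mechanism for asymmetric bidders and a new worst case.

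\citet{Suz2020} is closest to Theorems \ref{thm:floor} and \ref{thm:det}. His seller knows only the means and an upper bound, and he uses duality to show that an auction with linear scores is optimal among deterministic mechanisms. I follow his plan of improving on a mechanism through its dual variables. His are $n$ numbers, whereas here they are $n$ arbitrary functions, and the construction is different. \citet{Bachrach2026} obtain exact solutions when the seller instead knows the mean of an order statistic. When the joint distribution is known, \citet{PP2015} show that finding the best deterministic auction is NP-hard with three or more bidders.

\section{Primitives}\label{sec:prim}

A seller has one good and faces $n\ge2$ bidders with quasilinear utility. Bidder $i$ privately knows his value $v_i\in\R_+$, which has distribution $\mu_i$. Let $\bar v_i\le\infty$ be the top of its support, and define his demand and revenue curves by
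\[
D_i(x)=\mu_i([x,\infty)),\qquad R_i(x)=xD_i(x).
\]
The set $\Pi$ consists of all Borel probability measures on $\R^n_+$ with marginals $\mu_1,\dots,\mu_n$.

A \emph{mechanism} is a Borel allocation rule $q:\R_+^n\to[0,1]^n$ such that $\sum_iq_i\le1$ and each $q_i$ is nondecreasing in $v_i$. Payments and revenue are
\begin{equation}\label{eq:pay}
t_i(v)=\int_0^{v_i}\big[q_i(v)-q_i(z,v_{-i})\big]dz,\qquad T_q(v)=\sum_it_i(v).
\end{equation}
This mechanism is dominant-strategy incentive compatible and ex post individually rational. By the envelope argument of \citet{Myerson1981}, any mechanism with those two properties has such an allocation rule and charges no more than \eqref{eq:pay}. Note that $0\le T_q(v)\le\max_iv_i$.

A mechanism is \emph{deterministic} if each $q_i$ takes values in $\{0,1\}$. Losers then pay nothing, and the winner pays the infimum of his winning reports. This is the relevant class if the seller cannot commit to a lottery. It is also the relevant class if she evaluates the worst case after a lottery is resolved, so that randomizing provides no hedge; see \citet{Saito2015}.

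The seller has a continuous, strictly increasing utility index $u$ from $\R_+$ onto $\R_+$, with $\int u\,d\mu_i<\infty$ for each $i$. She evaluates a lottery $p$ over deterministic mechanisms by
\[
\inf_{\pi\in\Pi}\int\E_p\big[u(T_q(v))\big]\,d\pi(v).
\]
This is the functional form of \citet{Ellis2021} with the largest set of priors consistent with the marginals.

The index $u$ can be absorbed into the marginals. Relabeling each value $v_i$ as $u(v_i)$ maps the deterministic mechanisms onto themselves, and it turns the winner's payment $T_q$ into $u(T_q)$. From now on I therefore take $u(x)=x$, so that the marginals have finite means. The \emph{guarantee} of a mechanism is
\[
V(q)=\inf_{\pi\in\Pi}\int T_q\,d\pi .
\]
Every result below about deterministic mechanisms, or lotteries over them, holds for general $u$ with $D_i\circ u^{-1}$ in place of $D_i$ and prices measured in utility.

\section{Foundations}\label{sec:found}

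This section starts with an example of how a seller can protect herself against correlation. It then generalizes the example and states the assumption used for randomized mechanisms.

\subsection{Illustration}
Two bidders have values uniform on $[0,1]$. Under independence, the best mechanism is a second-price auction with reserve $1/2$, which earns $5/12$. Suppose instead that the two values always fall on the same side of $1/2$, and that they sum to $3/2$ when both are above it. The same auction then earns $5/16$.

The seller is safer if she offers the good to bidder 1 at $2/3$ and, after a refusal, to bidder 2 at $1/3$. Her revenue is then at least
\[
\tfrac13\one\{v_1\ge\tfrac23\}+\tfrac13\one\{v_2\ge\tfrac13\}.
\]
Each term depends on one value, so the sum has expectation $1/3$ under every correlation structure. Alternatively, she can run a second-price auction with a reserve drawn uniformly from $[0,3/4]$. Its revenue is at least $\frac23\sum_i\min\{v_i,\frac34\}^2$, which has expectation $3/8$. The results below imply that no deterministic mechanism guarantees more than $1/3$, and that no mechanism guarantees more than $3/8$.

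\subsection{Floors}
Both calculations bound revenue from below by a payoff whose expectation does not depend on correlation.

\begin{defn}
A function $\Lambda:\R^n_+\to\R$ is \emph{additive} if $\Lambda(v)=\sum_i\lambda_i(v_i)$ for bounded Borel functions $\lambda_i$. It is a \emph{floor} of $q$ if, in addition, $\Lambda\le T_q$ everywhere.
\end{defn}

Write $\E\Lambda=\sum_i\int\lambda_i\,d\mu_i$. By duality (Lemma \ref{lem:dual}), $V(q)$ is the supremum of $\E\Lambda$ over the floors of $q$. The design problem thus reduces to finding out which additive functions are floors.

\subsection{Schedules and Clocks}
In the posted-price example, bidder 2 is responsible for the first third of a dollar and bidder 1 for the second third. The next definition allows any division of responsibility.

\begin{defn}
A \emph{schedule} $\alpha$ consists of integrable functions $\alpha_1,\dots,\alpha_n:\R_+\to[0,1]$ with $\sum_i\alpha_i\le1$. It is \emph{full, of length $B$}, if $\sum_i\alpha_i=\one_{[0,B]}$ almost everywhere. Bidder $i$'s \emph{clock} is
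\[
x_i(s)=s+\int_s^\infty\alpha_i(t)\,dt .
\]
\end{defn}

Each clock is continuous, nondecreasing and unbounded. Bidder $i$'s \emph{score} is
\begin{equation}\label{eq:score}
\sigma_i(v_i)=\max\{s\ge0:x_i(s)\le v_i\},
\end{equation}
with $\sigma_i(v_i)=-\infty$ if $v_i<x_i(0)$.

\begin{defn}
The \emph{clock auction} for $\alpha$ awards the good to the bidder with the highest score, provided that it is nonnegative. Ties go to the lowest index.
\end{defn}

Let $\tau$ be the larger of zero and the highest score of $i$'s rivals. Bidder $i$ wins if $v_i>x_i(\tau)$ and loses if $v_i<x_i(\tau)$, so he pays $x_i(\tau)$ when he wins. The seller can run the auction by letting $s$ rise from zero and showing each bidder the price $x_i(s)$ until one remains. This is a personal-clock format of the kind that \citet{Li2017} shows to be obviously strategy-proof, so the bidders need not understand the correlation either.

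Each schedule determines an additive function
\[
\Lambda^\alpha(v)=\sum_i\lambda^\alpha_i(v_i),\qquad
\lambda_i^\alpha(v_i)=\int_0^\infty\alpha_i(s)\one\{v_i\ge x_i(s)\}\,ds,
\]
whose expectation is
\begin{equation}\label{eq:W}
W(\alpha)=\sum_i\int_0^\infty\alpha_i(s)\,D_i\big(x_i(s)\big)\,ds .
\end{equation}

\subsection{Regularity}
The results on deterministic mechanisms need no further assumptions. The result on randomization needs $n=2$ and the following condition. Given a \emph{cap} $b>0$, let $I_i=[0,\min\{b,\bar v_i\}]$, and let $a_i(\theta)$ be the largest maximizer of $R_i(x)-\theta x$ on $I_i$. Informally, $a_i(\theta)$ is the price at which $R_i$ has slope $\theta$.

\begin{ass}[Regularity]
Both marginals are atomless, and there are $b,c>0$ such that:
\begin{enumerate}
\item[(i)] each $R_i$ is concave on $I_i$;
\item[(ii)] $\max\{a_1(-c),a_2(-c)\}=b$ and $cb^2=\int_{-c}^1a_1(\theta)a_2(\theta)\,d\theta$;
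\item[(iii)] if $\bar v_i>b$, then $1/D_i$ is convex on $[b,\bar v_i)$ and $R_i'(b+)\le-c$.
\end{enumerate}
\end{ass}

Part (ii) gives two equations for $b$ and $c$. When $\mu_i$ has a density $f_i$, part (i) says that $x^2f_i(x)$ is nondecreasing on $I_i$. Convexity of $1/D_i$ is Myerson's condition that the virtual value $\varphi_i(x)=x-D_i(x)/f_i(x)$ is nondecreasing, and it is imposed only above the cap. Proposition \ref{prop:reg} gives sufficient conditions that are easy to check.

\section{Optimal Auctions}\label{sec:main}

\subsection{Deterministic Mechanisms}
The first result makes no reference to the marginals. It describes every correlation-free payoff that a deterministic mechanism can secure.

\begin{thm}\label{thm:floor}
An additive function $\Lambda$ is a floor of some deterministic mechanism if and only if $\Lambda\le\Lambda^\alpha$ for some schedule $\alpha$. In that case it is a floor of the clock auction for $\alpha$.
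\end{thm}

The seller therefore only has to choose a schedule.

\begin{thm}\label{thm:det}
For any number of bidders and any marginals with finite means,
\[
\max_{q\text{ deterministic}}V(q)=\max_\alpha W(\alpha).
\]
Both maxima are attained. The clock auction for any schedule that maximizes $W$ is optimal among deterministic mechanisms.
\end{thm}

Formula \eqref{eq:W} displays the trade-off. The seller wants to assign each dollar to the bidder most likely to cover it. But assigning him dollar $s$ raises his clock at every lower dollar, which makes him less likely to cover those. She limits this cost by spreading the dollars across bidders.

The proof rests on the fact that a winner's payment does not change when he raises his report. His payment must therefore cover the rivals' current terms in the floor plus the \emph{largest} value of his own term. Individual rationality caps that payment at his value. For each level $s$, these two facts give a linear inequality among $n$ cutoff values. The cutoffs move monotonically with $s$, and after a change of speed that makes the inequality bind, they become the clocks of a schedule.

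\subsection{Randomization}
Now let $n=2$ and assume Regularity. The points $(a_1(\theta),a_2(\theta))$, $\theta\in[-c,1)$, form a chain in $[0,b]^2$. Add $(0,0)$ and $(b,b)$, take the closure, and fill any gaps with line segments. This gives a continuous nondecreasing path $(x_1(s),x_2(s))$, which I parametrize by $x_1(s)+x_2(s)=2s$ and extend by $x_i(s)=s$ for $s\ge b$. Use these functions as clocks, and define scores by \eqref{eq:score}.

\begin{defn}
In the \emph{phantom-bid auction}, let $i$ be the bidder with the higher score, with ties going to bidder 1, and let $j$ be the other. The seller draws $\zeta$ uniformly from $[0,b]$ and sells to $i$ at the price
\[
x_i\big(\sigma_j(\max\{v_j,\zeta\})\big)
\]
if $v_i$ is at least this price. Otherwise she keeps the good.
\end{defn}

The seller thus enters the bid $\zeta$ on the loser's behalf. For each $\zeta$ this is a deterministic mechanism, so truthful bidding remains dominant even if the draw is announced.

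\begin{thm}\label{thm:random}
With two bidders and under Regularity, the phantom-bid auction maximizes $V$ among all mechanisms. Its guarantee is
\[
V^*=\int_{-c}^1\left[a_1(\theta)+a_2(\theta)-\frac{2a_1(\theta)a_2(\theta)}{b}\right]d\theta .
\]
Moreover, there is $\pi^*\in\Pi$ under which no mechanism has expected revenue above $V^*$.
\end{thm}

Suppose that the revenue curves are smooth and strictly concave. Up to the point $(a_1(-c),a_2(-c))$, the path equates $R_1'$ and $R_2'$. Since $-R_i'=f_i\varphi_i$, the auction ranks bidders there by $f_i(v_i)\varphi_i(v_i)$. A seller who was sure of independence would rank them by $\varphi_i(v_i)$.

The proof constructs $\pi^*$ from one explicit density on the plane. Under that density, both bidders' conditional virtual values are zero when both values are below $b$. They are nonnegative and equal to each other when exactly one value is above $b$. The seller therefore gains nothing by choosing between the bidders. A mixture of restrictions of this density has marginals that stochastically dominate the true ones. Moving values down to restore the true marginals cannot help her.

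\section{Applications and extensions}\label{sec:app}

This section solves the scheduling problem in two opposite cases, and then computes the randomized optimum for some familiar distributions.

\subsection{Posted prices}
In a \emph{sequential posted-price} mechanism, the seller approaches the bidders in an order $i_1,\dots,i_n$ with prices $p_1\ge\dots\ge p_n\ge0$, and sells to the first who accepts. Put $p_{n+1}=0$.

\begin{prop}\label{prop:spm}
Suppose that each $\mu_i$ has a nonincreasing density on $(0,\infty)$. Then a sequential posted-price mechanism is optimal among deterministic mechanisms. Its guarantee is the maximum over orders and prices of
\begin{equation}\label{eq:spm}
\sum_{k=1}^n(p_k-p_{k+1})D_{i_k}(p_k).
\end{equation}
\end{prop}

The bidders need not be identical. For these marginals, a seller who does not randomize gains nothing from letting one bidder's report set another's price.

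\subsection{Second-price auctions}
Increasing densities lead to the opposite conclusion.

\begin{prop}\label{prop:spa}
Suppose that the bidders share a distribution on a bounded interval $[0,\bar v]$ with a nondecreasing density. Then a second-price auction with reserve $B/n$ is optimal among deterministic mechanisms, where $B$ maximizes
\begin{equation}\label{eq:spa}
\frac n{n-1}\int_{B/n}^BD(x)\,dx .
\end{equation}
This maximum is its guarantee. For an arbitrary common marginal, the supremum of \eqref{eq:spa} is the best guarantee among second-price auctions with a deterministic reserve.
\end{prop}

\citet{HeLi2022} found the best reserve. The new claim is that no other deterministic mechanism does better. The proof uses only concavity of $D$ on $[0,\bar v]$, which $D\circ u^{-1}$ inherits when $u$ is concave. A second-price auction is therefore optimal for every risk-averse seller as well.

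For uniform values on $[0,1]$, both propositions apply and both formats guarantee $n/(2n+2)$. For two exponential bidders with mean one, the prices $2-1/e$ and $1-1/e$ guarantee $e^{-(1-1/e)}\approx0.531$, while the best second-price auction guarantees $1/2$.

\subsection{Two-bidder examples}
Regularity holds in two broad cases.

\begin{prop}\label{prop:reg}
Each of the following implies Regularity.
\begin{enumerate}
\item[(a)] Each $\mu_i$ is atomless, $\bar v_i<\infty$, and $R_i$ is concave on $[0,\bar v_i]$.
\item[(b)] The bidders share a density $f$, and some $b>0$ solves $\int_0^bx^2f(x)\,dx=b^2D(b)$. Moreover, $f$ is continuous at $b$, $x^2f(x)$ is nondecreasing on $(0,b]$, and $1/D$ is convex on $[b,\bar v)$.
\end{enumerate}
In case (b), the second-price auction with a reserve uniform on $[0,b]$ is optimal among all mechanisms, and $V^*=2R(b)$.
\end{prop}

Case (a) covers any two densities that are nondecreasing on their supports $[\underline v_i,\bar v_i]$. For instance, let $v_i$ be uniform on $[0,\bar v_i]$ with $\bar v_1\le\bar v_2$. Then $a_i(\theta)=\bar v_i(1-\theta)/2$ and
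\[
c=\frac{\bar v_1}{3\bar v_2-\bar v_1},\qquad b=\frac{3\bar v_2^2}{2(3\bar v_2-\bar v_1)},\qquad V^*=\frac b2 .
\]
When $v_2<b$, the auction ranks the bidders by $v_i/\bar v_i$. Taking $\bar v_1=\bar v_2=1$ gives the $3/8$ of the illustration.

Case (b) covers unbounded values. For the exponential with mean one, $b$ solves $e^b=1+b+b^2$. Thus $b\approx1.793$, which is below the peak of $x^2e^{-x}$ at $2$, and $V^*\approx0.597$.

Finally, let $\log v_i$ be normal with mean $m$ and variance $\eta^2$, and let $N$ be the standard normal distribution function. The function $x^2f(x)$ peaks at $b=e^{m+\eta^2}$, where both sides of the equation in (b) equal $b^2N(-\eta)$. Above $b$, the standardized value $z=(\log x-m)/\eta$ is at least $\eta$. The bound $N(-z)\le N'(z)/z$ then gives $\varphi'(x)=2-(z+\eta)N(-z)/N'(z)\ge0$. So the uniform reserve is optimal for every lognormal distribution, and $V^*=2e^{m+\eta^2}N(-\eta)$.

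\newpage
\appendix
\section{Proofs}

I use the duality theorem of \citet[Theorem 2.14]{Kellerer1984} in the following form. If $h:\R^n_+\to\R$ is bounded and Borel, then $\inf_{\pi\in\Pi}\int h\,d\pi$ equals the supremum of $\E\Lambda$ over additive $\Lambda$ with $\Lambda\le h$ everywhere.

\begin{lem}\label{lem:dual}
For every mechanism, $V(q)=\sup\{\E\Lambda:\Lambda\text{ is a floor of }q\}$.
\end{lem}
\begin{proof}
Integrating $\Lambda\le T_q$ shows that $V(q)$ is at least the supremum. Conversely, $T_q\le\min\{T_q,L\}+\sum_i(v_i-L)^+$ for every $L>0$. Apply Kellerer's theorem to $\min\{T_q,L\}$. It shows that $V(q)$ exceeds the supremum by at most $\sum_i\int(v_i-L)^+d\mu_i$, which vanishes as $L\to\infty$.
\end{proof}

\begin{lem}\label{lem:clock}
For every schedule $\alpha$, the function $\Lambda^\alpha$ is a floor of the clock auction for $\alpha$.
\end{lem}
\begin{proof}
If there is no winner, then $\Lambda^\alpha(v)=0$. Suppose that $i$ wins and pays $x_i(\tau)$. Every rival $j$ has score at most $\tau$, so $\lambda_j^\alpha(v_j)\le\int_0^\tau\alpha_j$. Hence
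\[
\Lambda^\alpha(v)\le\int_0^\tau\sum_{j=1}^n\alpha_j+\int_\tau^\infty\alpha_i\le x_i(\tau).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:normal}
If $\Lambda$ is a floor of a deterministic mechanism, then $\Lambda\le\Lambda^\alpha$ for a full schedule $\alpha$ of length $\max\{0,\sup\Lambda\}$. If all the $\lambda_i$ are equal, then all the $\alpha_i$ can be taken to be equal.
\end{lem}
\begin{proof}
Let $m_i=\sup\lambda_i$ and $B=\sum_im_i=\sup\Lambda$. If $B\le0$, take $\alpha=0$. Otherwise define
\[
\ell_i(v_i)=m_i-\sup_{w\le v_i}\lambda_i(w).
\]
Each $\ell_i$ is bounded, nonnegative and nonincreasing, and it tends to zero at infinity. Also $\Lambda(v)\le B-\sum_i\ell_i(v_i)$.

First, I claim that
\begin{equation}\label{eq:key}
\sum_j\ell_j(v_j)<B\quad\Longrightarrow\quad\max_i\Big[v_i+\sum_{j\ne i}\ell_j(v_j)\Big]\ge B .
\end{equation}
Fix such a $v$ and any $\epsilon>0$ with $n\epsilon<B-\sum_j\ell_j(v_j)$. Choose $w\le v$ with $\lambda_j(w_j)>m_j-\ell_j(v_j)-\epsilon$ for all $j$. Then $\Lambda(w)>0$, so some bidder $i$ wins at $w$ and pays some $p\le w_i\le v_i$. For every $z\ge w_i$ he also wins at $(z,w_{-i})$ and pays $p$, so
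\[
p\ge\lambda_i(z)+\sum_{j\ne i}\lambda_j(w_j).
\]
For $z<w_i$ we have $\lambda_i(z)\le m_i-\ell_i(v_i)<\lambda_i(w_i)+\epsilon$. Hence $\sup_{z\ge w_i}\lambda_i(z)\ge m_i-\epsilon$, and so $v_i\ge B-\sum_{j\ne i}\ell_j(v_j)-n\epsilon$. Letting $\epsilon\to0$ proves \eqref{eq:key}.

Second, for $s\ge0$ define
\[
z_i(s)=\inf\{z\ge0:\ell_i(s+z)\le z\}.
\]
The set in braces is an unbounded interval that contains $\ell_i(s)$ and grows with $s$. So $z_i$ is nonincreasing and tends to zero. If $s<s'$ and $z$ is in the set for $s'$, then $z+s'-s$ is in the set for $s$. So $z_i(s)\le z_i(s')+s'-s$, and $z_i$ is continuous. Furthermore,
\begin{equation}\label{eq:below}
v_i<s+z_i(s)\quad\Longrightarrow\quad\ell_i(v_i)\ge z_i(s).
\end{equation}
This is trivial if $z_i(s)=0$. Otherwise $\ell_i(v_i)\ge\ell_i(s+z)>z$ for all $z$ slightly below $z_i(s)$.

Third, the sum $Z=\sum_iz_i$ satisfies
\begin{equation}\label{eq:sum}
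Z(s)\ge B-s .
\end{equation}
To see this, take any $\xi_j>z_j(s)$ and put $v_j=s+\xi_j$, so that $\ell_j(v_j)\le\xi_j$. If $\sum_j\ell_j(v_j)\ge B$, then $\sum_j\xi_j\ge B$. Otherwise \eqref{eq:key} gives $s+\sum_j\xi_j\ge B$. Let $\xi_j\downarrow z_j(s)$.

Fourth, for $s\in[0,B)$ let $h(s)$ be the largest $t$ with $Z(t)=B-s$. It exists, and $h(s)\ge s$, by \eqref{eq:sum} and because $Z$ is continuous and tends to zero. The function $h$ is increasing. Put $y_i(s)=z_i(h(s))$ for $s<B$ and $y_i(s)=0$ for $s\ge B$. Then $y_i\le z_i$, each $y_i$ is nonincreasing, and $\sum_iy_i(s)=(B-s)^+$. Each $y_i$ is therefore Lipschitz, and $\alpha_i=-y_i'$ defines a full schedule of length $B$ with clocks $x_i(s)=s+y_i(s)$. The construction treats the bidders symmetrically.

Finally, fix $v_i$. The set $\{s:x_i(s)>v_i\}$ is an unbounded interval, so
\[
y_i(0)-\lambda_i^\alpha(v_i)=\int_0^\infty\alpha_i(s)\one\{x_i(s)>v_i\}\,ds=\sup\{y_i(s):x_i(s)>v_i\}.
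\]
If $x_i(s)>v_i$, then $v_i<s+z_i(s)$, and \eqref{eq:below} gives $y_i(s)\le z_i(s)\le\ell_i(v_i)$. Thus $\lambda^\alpha_i(v_i)\ge y_i(0)-\ell_i(v_i)$. Summing over $i$ gives $\Lambda^\alpha(v)\ge B-\sum_i\ell_i(v_i)\ge\Lambda(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:floor}]
Combine Lemmas \ref{lem:clock} and \ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
By Lemmas \ref{lem:dual} and \ref{lem:normal}, $V(q)\le\sup W$ for every deterministic $q$. By Lemma \ref{lem:clock}, the clock auction for $\alpha$ guarantees at least $W(\alpha)$. It remains to show that $W$ attains its supremum.

Take schedules with $W(\alpha^k)\to\sup W$. Along a subsequence, each $\alpha^k_i$ converges weak* in $L^\infty(\R_+)$ to some $\alpha_i\ge0$, with $\sum_i\alpha_i\le1$. Fix $L\ge1$. The functions $s\mapsto\int_s^L\alpha_i^k$ are $1$-Lipschitz and converge pointwise, so they converge uniformly on $[0,L]$. Since $D_i$ is nonincreasing and $x_i^k(s)\ge s$,
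\[
\limsup_k\int_0^\infty\alpha_i^kD_i(x_i^k)\,ds\le\int_0^L\alpha_i(s)\,D_i\Big(s+\int_s^L\alpha_i-\frac1L\Big)ds+\int_L^\infty D_i .
\]
As $L\to\infty$, the argument of $D_i$ increases to $s+\int_s^\infty\alpha_i$. The function $D_i$ is left-continuous, with $D_i(\infty)=0$, and the integrand is bounded by the integrable function $D_i(s-1)$. So the right side converges to the $i$th term of \eqref{eq:W}. If $\alpha_i$ is not integrable, that term is zero, and I replace $\alpha_i$ by zero. The result is a schedule with $W(\alpha)\ge\sup W$.
\end{proof}

The next lemma supplies the components of the worst case in Theorem \ref{thm:random}. From here through the proof of that theorem, $n=2$ and $j$ denotes the bidder other than $i$.

\begin{lem}\label{lem:block}
For each $a=(a_1,a_2)\in(0,b]^2$ there is an absolutely continuous measure $P^a$ on $\R^2_+$, depending measurably on $a$, such that
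\begin{equation}\label{eq:tails}
P^a(v_i\ge x)=
\begin{cases}
\dfrac{a_i}{\max\{x,a_i\}}-\dfrac{a_1a_2}{b^2},&0\le x\le b,\\[3mm]
\dfrac{a_i(b-a_j)^2}{b^2(x-a_j)},&x>b,
\end{cases}
\end{equation}
and every mechanism satisfies $\int T_q\,dP^a\le a_1+a_2-2a_1a_2/b$.
\end{lem}
\begin{proof}
Write $(x,y)$ for $(v_1,v_2)$. On the strip $0<y\le b<x$ define
\[
\omega=\frac{b-y}{x-y}\in[0,1],\qquad\Phi=\frac{2\omega(1-\omega)}{b^2(x-y)},\qquad k=\frac{\omega^2}{b^2y^2}+\frac\Phi y .
\]
Extend these three functions symmetrically to the strip $0<x\le b<y$. Put $k=1/(x^2y^2)$ on $(0,b]^2$ and $k=0$ on $(b,\infty)^2$, and put $\Phi=0$ on both of these sets. Define
\[
r(x,y)=
\begin{cases}
1/y^2,&x,y\le b,\\
1/y^2-(1-\omega)^2/b^2,&y\le b<x,\\
\omega^2/b^2,&x\le b<y,\\
0,&x,y>b.
\end{cases}
\]
For fixed $y\ne b$, the function $r(\cdot,y)$ is continuous, with limit $r(\infty,y)=(1/y^2-1/b^2)^+$. On the first strip $\partial_x\omega=-\omega/(x-y)$, and on the second $\partial_x\omega=-(1-\omega)/(y-x)$. So $-\partial_xr=\Phi$ in all four regions.

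I claim that also $-\partial_x(r/x)=r/x^2+\Phi/x=k$. This is immediate except on the first strip. There, multiplying by $b^2x^2y^2$ turns it into
\[
b^2=\omega^2x^2+2\omega(1-\omega)xy+(1-\omega)^2y^2,
\]
which holds because $b=\omega x+(1-\omega)y$. Therefore, for $y\neq b$,
\begin{equation}\label{eq:r}
x\int_x^\infty k(z,y)\,dz=r(x,y)=r(\infty,y)+\int_x^\infty\Phi(z,y)\,dz .
\end{equation}

Let $P^a$ have density $a_1a_2k$ on $Q=[a_1,\infty)\times[a_2,\infty)$ and zero elsewhere. By \eqref{eq:r} and the symmetry of $k$, the marginal density of $v_i$ at $x\ge a_i$ is $a_ir(a_j,x)$. This equals $a_i/x^2$ below $b$ and $a_i(b-a_j)^2/(b^2(x-a_j)^2)$ above $b$. Integrating gives \eqref{eq:tails}.

Now fix a mechanism and a value $y\ne b$. There is a measure $\nu$ on $[a_1,\infty)$, of mass at most one, with $\nu([a_1,x])=q_1(x,y)$ for almost every $x\ge a_1$. By \eqref{eq:pay}, for these $x$,
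\[
t_1(x,y)\le xq_1(x,y)-\int_{a_1}^xq_1(z,y)\,dz=\int_{[a_1,x]}z\,d\nu(z).
\]
Tonelli's theorem and \eqref{eq:r} give
\[
\int_{a_1}^\infty t_1k\,dx\le\int r(z,y)\,d\nu(z)\le r(\infty,y)+\int_{a_1}^\infty q_1\Phi\,dx .
\]
The same argument applies to bidder 2. Since $\Phi$ is symmetric and nonnegative and $q_1+q_2\le1$,
\[
\iint_QT_q\,k\le\sum_{i=1}^2\int_{a_i}^br(\infty,y)\,dy+\iint_Q\Phi .
\]
By \eqref{eq:r}, the last integral equals $\sum_i\int_{a_i}^b[r(b,y)-r(\infty,y)]\,dy$. The right side is thus $\sum_i\int_{a_i}^by^{-2}dy=1/a_1+1/a_2-2/b$. Multiply by $a_1a_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
For $\theta<1$ we have $a_i(\theta)>0$, because $D_i(x)\to1$ as $x\downarrow0$. Define
\[
P=\int_{-c}^1P^{(a_1(\theta),a_2(\theta))}\,d\theta,\qquad G_i(x)=P(v_i\ge x).
\]
By \eqref{eq:tails} and (ii), $P$ has mass $\int_{-c}^1(1-a_1a_2/b^2)\,d\theta=1$. By Lemma \ref{lem:block},
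\begin{equation}\label{eq:Pbound}
\int T_q\,dP\le V^*\quad\text{for every mechanism }q.
\end{equation}

\emph{Step 1: $G_i\ge D_i$.} For $x\le b$, \eqref{eq:tails} and (ii) give
\begin{equation}\label{eq:Rtilde}
xG_i(x)=\int_{-c}^1\Big[\min\{x,a_i\}-\frac{a_1a_2}{b^2}x\Big]d\theta=\int_{-c}^1\min\{x,a_i\}\,d\theta-cx .
\end{equation}
By (i), a positive $z\in I_i$ satisfies $z\le a_i(\theta)$ if and only if $R_i'(z-)\ge\theta$. Also $R_i'\le1$. So for $x\in I_i$,
\begin{equation}\label{eq:dom}
xG_i(x)=\int_0^x\big(R_i'(z)+c\big)^+dz-cx\ge R_i(x),\quad\text{with equality if }x\le a_i(-c).
\end{equation}
Since $D_i=0$ from $\bar v_i$ on, only the case $b<x<\bar v_i$ remains.

Let $\gamma=G_i(b)$ and $\delta=D_i(b)$, so that $\gamma\ge\delta>0$. The weights $w(\theta)=a_i(b-a_j)/b^2$ integrate to $\gamma$, and
\[
G_i(x)=\int_{\{a_j<b\}}w(\theta)\Big(1+\frac{x-b}{b-a_j}\Big)^{-1}d\theta .
\]
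By \eqref{eq:Rtilde} at $b$, we have $\int_{-c}^1a_i\,d\theta=b(\gamma+c)$. Jensen's inequality for $z\mapsto(1+z)^{-1}$ then gives the first inequality in
\[
\frac1{G_i(x)}\le\frac1\gamma+(x-b)\frac{\gamma+c}{b\gamma^2}\le\frac1\delta+(x-b)\frac{\delta+c}{b\delta^2}\le\frac1{D_i(x)} .
\]
The second holds because $\gamma\ge\delta$. The third follows from (iii): $1/D_i$ is convex, and its right derivative at $b$ is $(\delta-R_i'(b+))/(b\delta^2)\ge(\delta+c)/(b\delta^2)$.

\emph{Step 2: the worst case.} Let $\psi_i(w)=\min\{x\ge0:D_i(x)\le G_i(w)\}$. This function is nondecreasing, and $\psi_i(w)\le w$ by Step 1. Since $G_i$ and $D_i$ are continuous, $\psi_i$ carries the $i$th marginal of $P$ to $\mu_i$. Let $\pi^*\in\Pi$ be the image of $P$ under $\psi=(\psi_1,\psi_2)$.

Given a mechanism $q$, the rule $\tilde q=q\circ\psi$ is also a mechanism. Fix $w$ and write $v=\psi(w)$. Using monotonicity and $\psi_i(z)\le z$,
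\begin{align*}
t_i(v)&=\int_0^{v_i}\big[q_i(v)-q_i(z,v_j)\big]dz\\
&\le\int_0^{w_i}\big[q_i(v)-q_i(\psi_i(z),v_j)\big]dz=\tilde t_i(w).
\end{align*}
So $\int T_q\,d\pi^*\le\int T_{\tilde q}\,dP\le V^*$ by \eqref{eq:Pbound}.

\emph{Step 3: a floor for the phantom-bid auction.} Define
\[
\lambda_i(v_i)=\frac1b\int_0^{\min\{\sigma_i(v_i),b\}}x_i\,dx_j .
\]
Let $i$ have the higher score, and put $\tau=\sigma_j(v_j)$. The random variable $\sigma_j(\zeta)$ has the continuous distribution function $x_j(s)/b$ on $[0,b]$. A sale occurs exactly when $\sigma_j(\zeta)\le\sigma_i(v_i)$. If $\tau\le b$, expected revenue at $v$ is therefore
\[
\frac1b\Big[x_i(\tau)x_j(\tau)+\int_\tau^{\min\{\sigma_i(v_i),b\}}x_i\,dx_j\Big]=\lambda_1(v_1)+\lambda_2(v_2),
\]
because $x_1(\tau)x_2(\tau)=\int_0^\tau(x_1\,dx_2+x_2\,dx_1)$. If $\tau>b$, revenue is $\tau>b=\lambda_1(v_1)+\lambda_2(v_2)$. So $\Lambda=\lambda_1+\lambda_2$ is a floor.

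\emph{Step 4: its expectation.} Since $\sigma_i(v_i)\ge s$ exactly when $v_i\ge x_i(s)$,
\[
b\,\E\Lambda=\int_0^bR_1(x_1)\,dx_2+\int_0^bR_2(x_2)\,dx_1 .
\]
Each $R_i(x_i)$ here can be replaced by $x_iG_i(x_i)$. Indeed, by \eqref{eq:dom} they can differ only where $a_i(-c)<x_i(s)\le b$. There the path has passed $(a_1(-c),a_2(-c))$, and $a_j(-c)=b$ by (ii), so $x_j$ is constant.

For a point $(a_1,a_2)$ on the path, splitting the integrals at that point gives
\[
\int_0^b\min\{x_1,a_1\}\,dx_2+\int_0^b\min\{x_2,a_2\}\,dx_1=a_1a_2+a_1(b-a_2)+a_2(b-a_1).
\]
Also $\int_0^b(x_1\,dx_2+x_2\,dx_1)=b^2$. Substituting \eqref{eq:Rtilde} yields
\[
b\,\E\Lambda=\int_{-c}^1\big[b(a_1+a_2)-2a_1a_2\big]d\theta=bV^*.
\]
The phantom-bid auction thus guarantees at least $V^*$, and by Step 2 no mechanism guarantees more.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spm}]
By Lemmas \ref{lem:clock} and \ref{lem:normal}, $W$ is maximized by a full schedule $\alpha$, say of length $B$. Call a full schedule a \emph{block schedule} if it divides $[0,B]$ into finitely many intervals, each assigned wholly to one bidder. Cut $[0,B]$ into $K$ equal cells, and within each cell $J$ give bidder $i$ a block of length $\int_J\alpha_i$. As $K\to\infty$, these schedules converge weak* to $\alpha$ and their clocks converge uniformly. Each $D_i$ is uniformly continuous, so their values converge to $W(\alpha)$.

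In a block schedule, a bidder's clock is constant on each of his blocks. Its level there is $B$ minus the total length of the rivals' blocks above that block. The value $W$ is the sum over blocks of the length times the owner's demand at that level.

Suppose that $i$ owns two blocks. Lengthen one by $d$ and shorten the other by $d$, keeping the order and all other lengths fixed. The levels of $i$'s blocks do not change, so his terms are affine in $d$. Each rival's block keeps its length, and its level is affine in $d$. Since every $D_j$ is convex, $W$ is convex in $d$. It is thus maximized at an extreme value of $d$, where one of the two blocks vanishes. Repeating this step leaves each bidder with at most one block and does not reduce $W$.

If bidder $i_k$ owns the possibly empty block $(p_{k+1},p_k]$, then its level is $p_k$ and $W$ equals \eqref{eq:spm}. So $\max W$ is the supremum of \eqref{eq:spm}. This supremum is attained. Take a maximizing sequence with a fixed order along which the prices converge in $[0,\infty]$. Terms with divergent prices vanish because $pD_i(p)\to0$. Those prices can be replaced by the largest finite limit among $p_1,\dots,p_{n+1}$.

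Finally, the posted-price mechanism has the floor $\sum_k(p_k-p_{k+1})\one\{v_{i_k}\ge p_k\}$, since this sum is at most the first accepted price. It therefore guarantees at least \eqref{eq:spm}, and Theorem \ref{thm:det} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spa}]
The schedule $\alpha_i=\frac1n\one_{[0,B]}$ gives each bidder the clock $(B+(n-1)s)/n$ on $[0,B]$ and $s$ thereafter. Its clock auction is the second-price auction with reserve $B/n$, and its value $W$ is \eqref{eq:spa}.

Take an optimal schedule and set it to zero for $s>\bar v$. This removes only terms with zero demand and lowers the clocks, so the schedule remains optimal. Now $\sup\Lambda^\alpha\le\bar v$. By Lemmas \ref{lem:clock} and \ref{lem:normal}, there is an optimal full schedule of length $B\le\bar v$. On $[0,B]$ it has $x_i\le B$, $\sum_ix_i(s)=B+(n-1)s$, and $\alpha_i=1-x_i'$. Hence
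\[
W(\alpha)=\int_0^B\sum_iD\big(x_i(s)\big)\,ds-\sum_i\int_{x_i(0)}^BD(x)\,dx .
\]
Both $D$ and $z\mapsto-\int_z^BD$ are concave on $[0,B]$. By Jensen's inequality, replacing every clock by the average clock does not reduce $W$. So equal shares are optimal, and Theorem \ref{thm:det} applies.

For the last claim, the revenue of a second-price auction is symmetric in the values. Averaging a floor over permutations gives a floor with equal $\lambda_i$ and the same expectation. By Lemmas \ref{lem:dual} and \ref{lem:normal}, the auction's guarantee is at most the supremum of \eqref{eq:spa}. Lemma \ref{lem:clock} gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
(a) Let $[\underline a_i(\theta),\bar a_i(\theta)]$ be the set of maximizers of $R_i(x)-\theta x$ on $[0,\bar v_i]$. For $c>0$ put
\[
M(c)=\max_i\bar a_i(-c),\qquad\beta(c)=\Big(\frac1c\int_{-c}^1\bar a_1\bar a_2\,d\theta\Big)^{1/2}.
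\]
The function $M$ is bounded, nondecreasing and right-continuous, with $M(c-)=\max_i\underline a_i(-c)$. The function $\beta$ is continuous and tends to infinity as $c\downarrow0$.

The envelope theorem gives $\int_{-c}^1\bar a_1\,d\theta=R_1(\bar a_1(-c))+c\,\bar a_1(-c)$. Since $\bar a_1(-c)\le M(c)$,
\[
c\big(M(c)^2-\beta(c)^2\big)\ge\int_{-c}^1\bar a_1\big(M(c)-\bar a_2\big)\,d\theta-M(c)R_1\big(\bar a_1(-c)\big).
\]
As $c\to\infty$, we have $\bar a_i(-c)\to\bar v_i$, so the last term vanishes. The integral is nondecreasing in $c$. It is eventually positive, because $\bar a_1(\theta)>0$ and $\bar a_2(\theta)\le\bar a_2(0)<\bar v_2$ for $\theta\in(0,1)$. So $\beta(c)\le M(c)$ for large $c$.

Let $c$ be the smallest positive number with $\beta(c)\le M(c)$, and put $b=\beta(c)$. Then $\max_i\underline a_i(-c)\le b\le\max_i\bar a_i(-c)$. It follows that $a_i(\theta)=\bar a_i(\theta)$ for $\theta>-c$, and that $a_i(-c)=b$ for some $i$. This proves (ii), and (i) is given. If $\bar v_i>b$, then $R_i'(b+)\le-c$ because $b\ge\underline a_i(-c)$. On $[b,\bar v_i)$ the function $R_i$ is thus positive, concave and decreasing. So $1/D_i=x\cdot(1/R_i)$ is a product of positive increasing convex functions, and (iii) holds.

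(b) Since $R'=D-xf$, we have $dR'=-x^{-1}d(x^2f)$, so $R$ is concave on $[0,b]$. Integration by parts turns the equation for $b$ into $\int_0^bR=bR(b)$. Hence $R(b)>0$ and $b<\bar v$. Because $R(0)=0$, the equation also shows that $R$ cannot be nondecreasing on $[0,b]$. So $c=-R'(b)$ is positive. Then $a_i(-c)=b$ and
\[
\int_{-c}^1a_i(\theta)^2\,d\theta=\int_0^b2x\big(R'(x)+c\big)\,dx=2bR(b)-2\int_0^bR+cb^2=cb^2 .
\]
Regularity follows. The path is the diagonal, so the phantom-bid auction is the second-price auction with reserve $\zeta$. Step 4 of the proof of Theorem \ref{thm:random} gives $V^*=\frac2b\int_0^bR=2R(b)$.
\end{proof}

\end{document}
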